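# Sublimation in the Solid-On-Solid model: exact activation energies for three morphologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Solid-On-Solid (SOS) model show three sublimation regimes, whose effective energies have been fitted to the microscopic parameters. We derive activation energies for all three regimes rigorously in 2+1 dimensions, with surface diffusion and an Ehrlich-Schwoebel barrier. For $0\le E_D-E_B<E_N$ and low temperature, vacancy islands appear on a flat surface with activation energy $\min(E_B+E_S,E_D)+3E_N$. In the same range the maximal velocity of free steps has activation energy $E_B+\frac52E_N$. At any temperature, no morphology sustains a rate above $\nu_0e^{-(E_D+2E_N)/kT}$, and hindered step flow attains this rate. The first formula agrees with the published oscillation periods in its range to about $kT$, without fitting.

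*Keywords:* Models of surface kinetics; Evaporation and sublimation; Surface diffusion; Nucleation; Step flow

## 1 Introduction

For the sublimation of CdTe(001), diffraction oscillations give an activation energy of 1.9 eV, whereas mass spectrometry gives 1.55 eV. Schinzer and Kinzel [1] traced such differences to the morphology. Their SOS simulations show layer-by-layer sublimation (regime I), free step flow (II) and hindered step flow (III). In terms of the diffusion barrier $E_B$, desorption barrier $E_D$, bond energy $E_N$ and step edge barrier $E_S$, they fitted

$$E_I\approx0.61E_B+0.35E_D+2.85E_N+0.44E_S,$$
$$E_{II}\approx0.70E_B+0.32E_D+2.4E_N+0.21E_S .$$

These fits were made near one parameter set at 600 K. Later simulations added growth [2] and surface reconstructions [3].

Analytical work mostly starts from the Burton-Cabrera-Frank (BCF) equations [4]. Pimpinelli and Villain used them to obtain step velocities and a criterion for vacancy islands, or "Lochkeime" [5,6]. Their crossover length depends on different microscopic energies from the simulated one, and [1] left this discrepancy open. Steps with few kinks were treated by the one-dimensional nucleation theory of Voronkov and Frank [7].

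Rigorous exponents are known for irreversible growth models without diffusion [8–11], where the proofs rely on monotonicity. Nucleation has also been analysed in a supersaturated planar lattice gas [12]. In the present model atoms return to steps and refill vacancies, the dynamics is not monotone, and no vapour density is prescribed. We know of no rigorous derivation of its sublimation energies.

We will obtain

$$E_I=\min(E_B+E_S,E_D)+3E_N,\qquad E_{II}=E_B+\tfrac52E_N,\qquad E_{III}=E_D+2E_N.\tag{1}$$

Here $E_I$ governs the time at which Lochkeime appear, which bounds the oscillation period from below. $E_{II}$ governs the maximal mean step velocity, and $E_{III}$ the desorption rate. For each of these quantities we prove matching upper and lower bounds.

Section two defines the model, and section three bounds the range of diffusing atoms. In section four we prove (1). Section five compares it with simulations and earlier theory, and section six applies it to CdTe. Section seven states what remains open.

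## 2 Solid-On-Solid model

The surface is an integer height function $h$ on an $L\times M$ torus with $N=LM$ sites. The height increases by $m$ and $m'$ over one period in the two directions. Let $n_x$ be the number of neighbours $y$ of $x$ with $h_y\ge h_x$. Put $\beta=1/kT$, in a fixed energy unit, and

$$q=e^{-\beta E_N},\quad s=e^{-\beta E_S},\quad \varepsilon=e^{-\beta(E_D-E_B)},\quad \bar s=\max(s,\varepsilon),$$

with $E_N>0$ and $E_S\ge0$. We measure rates in units of $\nu_0e^{-\beta E_B}$.

The top atom at $x$ desorbs at rate $\varepsilon q^{n_x}$. It hops to a neighbour at rate $q^{n_x}$ if it stays in its layer, and at rate $sq^{n_x}$ if it moves up or down. We write $\theta(t)$ for the expected number of monolayers desorbed by time $t$.

Let $H(h)=\frac12\sum_{\langle xy\rangle}|h_x-h_y|$ and $\pi(h)=q^{H(h)}$. Removing the top atom at $x$ changes $H$ by $n_x-2$. Hence

$$\pi(h)\,q^{n_x(h)}=q^2\,\pi(h-1_x).\tag{2}$$

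In particular the hops satisfy detailed balance with respect to $\pi$.

We give each move a separate Poisson clock for each $n=0,\dots,4$. A ring of such a clock is an *$n$-ring*, and it acts only if $n_x=n$. For $n\le3$, interlayer hops are accepted with probability $s$. For $n=4$ every hop is an interlayer hop, so we include $s$ in the clock rate.

Except in section 4.3 we assume

$$0\le E_D-E_B<E_N,\qquad \beta\to\infty,\qquad N\le e^{O(\beta)}.\tag{3}$$

Both parameter sets of [1] satisfy the first condition. At each site, $n$-rings then have rate at most $5q^n$, and 4-rings have rate between $\bar sq^4$ and $5\bar sq^4$. We use two lengths,

$$K=q^{-1/2},\qquad \rho=\beta^5\varepsilon^{-1/2}.$$

$K$ is the kink distance, and $\rho$ is slightly larger than the diffusion length. By (3), $\rho/K$ and $q/\varepsilon$ are exponentially small in $\beta$.

Constants $c,C>0$ do not depend on $\beta$. An event is *negligible* if its probability is at most $e^{-p\beta}$, where $p$ can be made arbitrarily large by choosing the constants in its definition. Unions of $e^{O(\beta)}$ such events are negligible. By the Cauchy-Schwarz inequality they do not affect our bounds on $\theta$.

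## 3 Range of the diffusing atoms

First let one atom move on a frozen surface. Its successive positions form a random walk on an electrical network. Bonds within a terrace have conductance 1, other bonds have conductance $s$, and each site is joined to the vacuum by a conductance $\varepsilon$.

**Lemma 1.** *If $x$ lies in a flat square of side $\lceil\varepsilon^{-1/2}\rceil$, the effective conductance from $x$ to the vacuum is at least $c/\beta$.*

*Proof.* By the Dirichlet principle it suffices to bound $\sum(\nabla g)^2+\varepsilon\sum g^2$, summed over the square, when $g(x)=1$. If $g\ge\frac12$ throughout, the second sum is at least $\frac14$. Otherwise $g$ drops by $\frac12$ between two sites. The resistance between two sites of a square is at most logarithmic in its side, hence $O(\beta)$. ∎

The next lemma concerns the fully interacting system. Its proof adapts the local free energy method of Holley and Stroock [13]. A *floor* is a function $b\le h(0)$, possibly $-\infty$. The process with floor $b$ suppresses all moves that would violate $h\ge b$.

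**Lemma 2.** *Suppose $b=h(0)$ on the square of radius $\rho$ around a site $o$, and $t\le e^{O(\beta)}$. Then the probability that any atom arrives at $o$ by time $t$ is at most $e^{-\beta^2/3}$.*

*Proof.* Our bounds will not depend on $b$, so we may take $b$ finite. The state space is then finite. Let $\mu$ be the law at a given time and $J_x$ the mean desorption rate at $x$.

For a bond $e=\langle xy\rangle$, pair each transition across $e$ with its reverse, and let $f^+\ge f^-$ be their probability fluxes. Put $\sigma_e=\sum(\sqrt{f^+}-\sqrt{f^-})^2$. Since $\sum(f^++f^-)\le(J_x+J_y)/\varepsilon$, Cauchy-Schwarz gives

$$\sum(f^+-f^-)\le\varepsilon^{-1/2}(\sigma_e+J_x+J_y).\tag{4}$$

Let $Q_j$ be the square of radius $j$ around $o$, and set

$$G_j=\int_0^t\Big(\sum_{e\subset Q_j}\sigma_e+\sum_{x\in Q_j}J_x\Big)dt'\le CNt .$$

Fix $1\le j\le\rho-2$. Let $p(h)$ be the conditional $\mu$-probability of the heights in $Q_j$, given the other heights. Let $H_j$ be the part of $H$ from bonds touching $Q_j$. Let $u$ count the atoms above the floor in $Q_{j+1}$. Define

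$$\psi=\ln p+\beta E_N\,[H_j(h)-H_j(h(0))]+2\beta^2u,\qquad F=\langle\psi\rangle_\mu .$$

Initially $F=0$. Comparison with a product of geometric laws bounds the entropy of the heights in $Q_j$ by $\beta^2\langle u\rangle+2Ne^{-\beta^2}$. The bracket is at least $-2u$. Hence $F\ge-2Ne^{-\beta^2}$ at all times.

Since $\langle\partial_t\ln p\rangle=0$, the derivative $dF/dt$ is the sum over all transitions $h\to h'$ of the flux times $\psi(h')-\psi(h)$. For one fixed move, with rate $r(h)\le1$, normalization of $p$ gives

$$\sum_h\mu(h)\,r(h)\,p(h')/p(h)\le1 .$$

We combine this with $\ln z\le\beta^2+ze^{-\beta^2}$. There are four cases.

- Hops on a bond $e\subset Q_j$ contribute $-\sum(f^+-f^-)\ln(f^+/f^-)\le-\sigma_e$, by detailed balance.
- Moves entirely outside $Q_{j+1}$ have rates independent of the heights in $Q_j$. By $\ln z\le z-1$ and normalization they contribute at most zero.
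- Desorption at $x\in Q_{j+1}$ contributes at most $(\beta^2+2\beta E_N-2\beta^2)J_x+e^{-\beta^2}\le-J_x+e^{-\beta^2}$.
- Each remaining bond lies in $Q_{j+2}\setminus Q_{j-1}$ and contributes at most $4\beta^2\sum(f^+-f^-)+2e^{-\beta^2}$.

Integrating and using (4), we obtain

$$G_{j-1}\le G_j\le C\beta^2\varepsilon^{-1/2}(G_{j+2}-G_{j-1})+CN(1+t)e^{-\beta^2}.$$

Thus $G_{j-1}\le(1-c\sqrt\varepsilon/\beta^2)G_{j+2}+CN(1+t)e^{-\beta^2}$. Iterating up to radius $\rho$ gives $G_0\le e^{-\beta^2/2}$.

An atom that arrives at $o$ stays for a unit of time with probability at least $e^{-5}$. During that time the desorption rate at $o$ is at least $\varepsilon q^4$. The bound on $G_0$ at time $t+1$ therefore proves the lemma. ∎

## 4 Effective energies: microscopic derivation

Fix any $\eta>0$.

### 4.1 Layer-by-layer sublimation (regime I)

Start from $h=0$, with $L,M\ge Ke^{\beta\eta}$. A vacancy island is a connected set of sites with $h<0$. Let $t_\Omega$ be the first time at which an island has at least $\Omega$ sites, and put $\tau=1/(\bar sq^3)$. In physical units $\tau=\nu_0^{-1}e^{\beta E_I}$.

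**Theorem 1.** *For every $\delta>0$ and every sufficiently large fixed $\Omega$,*

$$P\big(e^{-\beta\delta}\tau<t_\Omega<\tau\big)\to1,\qquad \theta(e^{-\beta\delta}\tau)\le Cq .$$

*In particular, removing a monolayer takes longer than $e^{-\beta\delta}\tau$.*

*Proof.* Put $t_*=e^{-\beta\delta}\tau$.

**Step 1: local processes.** The 4-rings before $t_*$ have density at most $5q$. Link two of them if their distance is at most $3\rho$. Since $q\rho^2$ is exponentially small, clusters of more than $k$ rings are negligible for a large constant $k$.

Condition on the 4-rings. For each cluster, run a *local process* from $h=0$ that ignores the 4-rings of all other clusters. We will show that, apart from negligible events, it satisfies $H\le A$ for a constant $A$ and stays within distance $\rho$ of its cluster. The local processes then never touch, and their sum is the true process.

Stop a local process when $H>A$. Before this time at most $2A$ top atoms have $n\le3$. By the isoperimetric inequality at most $A^2$ atoms have desorbed. In what follows, $c$ and $C$ may depend on $A$.

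**Step 2: regular moves.** A move is *regular* if the moving atom has $n\le3$ and no top atom has a smaller $n$. If the minimum is $n\le3$, the total desorption rate is at least $\varepsilon q^n$. Irregular moves not caused by 4-rings have total rate at most $Cq^{n+1}$. Hence

$$P(\text{more than }j+k\text{ irregular moves})\le(Cq/\varepsilon)^j.\tag{5}$$

Call a state *quiet* if all $n_x\ge3$, and define

$$\Phi(h)=H(h)+\min_xn_x(h).$$

For a hop $h\to h'$ from $x$ to $y$, equation (2) gives $H(h)+n_x(h)=H(h')+n_y(h')$. So a regular hop does not increase $\Phi$. A regular desorption gives $H(h')=\Phi(h)-2$, and so increases $\Phi$ only if $h'$ is quiet. Any move increases $\Phi$ by at most 6.

An *episode* leads from one quiet state, of energy $H_0$, to the next. If it contains $i\ge1$ irregular moves, it ends with $H\le H_0+8i$. If it contains none, it ends with $H\le H_0+1$. In that case equality requires that $\Phi=H_0+3$ up to the last move, and that this move is a desorption.

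**Step 3: escaping episodes are rare.** Call an episode *escaping* if it contains a desorption or interlayer hop made while $\Phi=H_0+3$, with all moves up to and including that one regular. We claim that escaping episodes start at rate at most $C\bar sq^3$.

This is clear when the first move is itself a desorption or an interlayer hop. Otherwise the first move is an in-layer hop, which has total rate at most $Cq^3$. Follow the episode for as long as it consists of regular in-layer hops and $\Phi=H_0+3$.

A quiet state has $h\le0$, because a corner atom of a highest island would have $n\le2$. After the first hop all moving atoms have $n\le2$. So a site can join the set $\{h<0\}$ only if two of its neighbours belong to it. Adding such sites never increases the perimeter of a set. The motion is therefore confined to a set of bounded size, and only boundedly many states are accessible.

Since $\Phi$ is constant, the reverse of each of these hops is also regular. From every accessible state, at most $C$ reversed hops lead to a quiet state. Each of them is the next move with probability at least $c$. So this phase has a bounded expected number of moves. At each move a desorption or interlayer hop has probability at most $C\bar s$. This proves the claim, and

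$$P(\text{more than }j\text{ escaping episodes before }t_*)\le(Ce^{-\beta\delta})^j.\tag{6}$$

The exponents in (5) and (6) do not depend on $A$. We first choose $j$ so that both events are negligible. Outside these events $H\le4+j+8(j+k)$, and we choose $A$ larger than this number.

**Step 4: the range.** Every move with $n\le3$ is a desorption with probability at least $\varepsilon/5$. So there are at most $\beta^2/\varepsilon$ moves, apart from a negligible event.

A regular hop to a position with $n=4$ either lowers $\Phi$ or produces the flat state, which only a 4-ring can leave. The total increase of $\Phi$ is bounded, so such hops are bounded in number. Hops to positions with $n=4$, desorptions and 4-rings thus cut the history into boundedly many pieces.

Within a piece, the successive states follow a kernel $P$ that is reversible for the weight $\tilde\pi=\pi\times(\text{total rate of moves with }n\le3)$. Add the missing probability of $P$ as a holding probability. The Carne-Varopoulos inequality [14] states that

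$$P^r(h,h')\le2\sqrt{\tilde\pi(h')/\tilde\pi(h)}\;e^{-d(h,h')^2/2r},$$

where $d$ is the least number of moves from $h$ to $h'$. The weight ratios and the number of states with $H\le A$ are $e^{O(\beta)}$. Hence $d\le\beta^3/\sqrt\varepsilon$ throughout each piece, apart from a negligible event.

A move with $n\le3$ extends the set $\{h\ne0\}$ by a distance of at most two. The range is therefore at most $C\beta^3/\sqrt\varepsilon<\rho$.

It follows that no island exceeds $A^2$ sites before $t_*$, and that at most $A^2$ atoms desorb per 4-ring. This gives the lower bound on $t_\Omega$ and the bound on $\theta$.

**Step 5: islands do appear.** Fix $\Omega$, and repeat the construction with $\delta$ small. With probability tending to one, at least $e^{\beta\eta}$ clusters consist of a single ring before $t_*/2$. Their local processes, stopped at range $\rho$, are independent.

In one such process, further irregular moves have probability $O(q/\varepsilon)$. The time spent in non-quiet states has mean $O(1/\varepsilon q^2)$. We may disregard both at a cost $O(e^{\beta\delta}q/\varepsilon)$ in probability.

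By Lemma 1, an atom on the upper terrace beside a bounded rectangle desorbs before entering it with probability at least $c/\beta$. So the 4-ring leaves a $1\times1$ hole with at least this probability.

Suppose the hole is an $a\times b$ rectangle with $b\in\{a,a+1\}$. A surface with $ab+1$ atoms missing has $H\ge\lceil2\sqrt{ab+1}\rceil=a+b+1$, so hops cannot lower $\Phi$. A non-escaping episode therefore consists of in-layer hops. It ends in a union of rectangles of area $ab$ with $H\le a+b$, which is a rectangle of the same shape.

At rate at least $\bar sq^3$, an atom on a side of length $b$ desorbs or hops up onto the terrace. By Step 3, with probability at least $ce^{-\beta\delta}/\beta$ the first escaping episode starts in this way within time $t_*/4\Omega$, and the atom desorbs without returning.

The surface is then an $(a+1)\times b$ hole with $b-1$ additional atoms. As long as any additional atom remains, one of them has $n\le2$. If some $h_x>0$, take a corner atom of the highest layer. Otherwise the enlarged hole has an empty row and an empty column, and we take the additional atom closest to their crossing. All atoms other than the additional ones have $n\ge3$. So regular moves involve only additional atoms, and the episode ends with the complete $(a+1)\times b$ hole.

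Repeating this, the hole reaches $\Omega$ sites before $t_*$ with probability at least

$$(ce^{-\beta\delta}/\beta)^{\Omega}-Ce^{\beta\delta}q/\varepsilon .$$

For small $\delta$ this exceeds $e^{-\beta\eta/2}$. So some cluster succeeds with probability tending to one. ∎

### 4.2 Free step flow (regime II)

Start from straight steps, $h_x=\lfloor x_1/\ell\rfloor$, with $M\ge K$ and $20\rho\le\ell\le Ke^{-\beta\eta}$. As in [1], the mean step velocity is $v(t)=\ell\theta(t)/t$. Put $t_0=q^{-5/2}$.

**Theorem 2.** *For large $\beta$,*

$$v(t)\le\beta^7q^{5/2}\quad\text{for }t_0\le t\le\ell t_0,\qquad v(t_0)\ge\beta^{-12}q^{5/2}.$$

*So the maximal velocity in this interval is $\nu_0e^{-\beta E_{II}}$, up to powers of $\beta$, for every $E_S$.*

*Proof of the upper bound.* We use chronological paths, following Kesten and Schonmann [8], and a bootstrap closure as in [9,10]. We apply them to the first move of each atom.

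A layer of the initial crystal fills a half-plane to the right of its step. Call a site *open* in this layer if it lies to the left of the step or its original atom has moved. An atom that first moves while it has $j$ open neighbours has $n\ge4-j$.

Call a site *slow* if it has a 3-ring or a 4-ring before $2\ell t_0$. Slow sites have density $O(e^{-\beta\eta})$. Enlarge this set by repeatedly adding sites with two neighbours in it. The result is a union of separate rectangles.

If one of them has diameter above $2A+1$, then some rectangle of diameter between $A$ and $2A+1$ is generated by its own slow sites [15]. It contains at least $A/2$ of them, which is negligible for a large constant $A$.

Let $V$ be the union of those rectangles that contain a 4-ring. An outside site adjacent to $V$ is not slow and has just one neighbour in $V$.

Divide time into windows of length $t_w=t_0/\beta^4$. A site outside $V$ is *exceptional* in a window if it is adjacent to $V$ or has a 3-ring in that window. Apart from negligible events, every window has two properties.

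**(a)** Every box of width $2\beta^2$ across the steps and length $2K/\beta$ along them contains fewer than $\beta^2/2$ exceptional sites. Indeed, the mean number of 3-rings in it is $O(\beta^{-3})$. The mean number of nearby 4-rings before $2\ell t_0$ is exponentially small.

**(b)** There is no time-ordered sequence of $r=\lceil K/\beta^{7/2}\rceil$ 2-rings with successive distances at most 10. Indeed, the expected number of such sequences is at most $N(Cq^2t_w)^r/r!$, and $q^2t_w=K/\beta^4$.

Suppose that at the start of a window all open sites lie in $V\cup\{x_1<z\}$. Call a site outside this set *new* if it opens during the window.

**Claim.** *Every new site has $x_1<z+\beta^2$. It is joined by a path of new sites to an exceptional site with $x_1=z$, at most $K/\beta$ away along the step.*

We use induction on the opening time and construct a path backwards in time. An exceptional new site has an earlier open neighbour outside $V$, and we move to it. Any other new site has at least two earlier open neighbours, none of them in $V$. We move to one that is not its left neighbour.

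If a non-exceptional site opened at a ring with $n\le1$, we have two choices, and at most one of its neighbours opens later. If all choices were of this kind for nine generations, they would give $2^9$ distinct sites within distance 9, which is impossible. So the path can be chosen to meet an exceptional site, or a site opened by a 2-ring, at least every ten steps.

The path ends when it enters $\{x_1<z\}$, and it moves left only from exceptional sites. Centre a box as in (a) on its starting point. By (a) the path cannot leave this box on the left. By induction it cannot leave on the right. Leaving through either end would require $K/\beta^3$ consecutive non-exceptional sites, contrary to (b). So the path ends inside the box, which proves the claim.

By time $t$, all atoms of the layer that have moved therefore originate within $\beta^2\lceil t/t_w\rceil$ of its step, or in $V$. In a rectangle of $V$ that does not touch this strip, the first atom of the layer can move only at a 4-ring. Each ring moves just one atom. Summing over layers gives

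$$\theta(t)\le C\beta^6q^{5/2}t/\ell+Cq^4t ,$$

and the upper bound follows.

*Proof of the lower bound.* We use only the first window. Take the step at $x_1=0$ and the rectangles

$$W=\{|x_1|\le5\rho,\ |x_2|\le5K/\beta\},\qquad W'=\{|x_1|\le4\rho,\ |x_2|\le3K/\beta\}.$$

Define an *inner process* on the initial surface. It waits for the first 3-ring in $W$ on the columns $x_1=0,1$. After that ring it uses only rings with $n\le2$.

The 3-rings in question have mean number of order $\beta^{-5}$ in the window. By Lemma 1, with probability at least $c\beta^{-6}$ the first one comes before $t_w/2$ and removes an edge atom with $|x_2|\le K/\beta$, which desorbs before returning. Here and in the next paragraph we let one atom move at a time, and we bound the error afterwards.

The edge now has a dent bounded by two kink atoms. When one of them detaches, it has $n\le1$ everywhere except at the two ends of the enlarged dent. Its flight either stops at one of these ends, which restores the old dent length, or ends in desorption. By Lemma 1 and reflection symmetry, flights that end in desorption start at rate at least $cq^2/\beta$.

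By Lemma 2, with the frozen surface as floor, flights stay within distance $\rho$. By reversibility, flights from a kink spend a mean time of at most $q^{2-n_y}$ at a site $y$, per unit of waiting time at the kink. Summing over $O(\rho)$ edge sites and $O(\rho^2)$ terrace sites gives $O(\rho q)$. In the same way, the first flight has mean duration $O(\rho/q)$.

The mean total flight time is thus $O(\rho qt_w)$. A second atom moves during a flight with probability $O(q^2\cdot\rho qt_w)=O(\rho/K)$, which is exponentially small.

Consequently, with probability at least $c\beta^{-6}$, the inner process desorbs at least $cq^2t_w/\beta=cK/\beta^5$ atoms. It makes $O(K/\beta^4)$ flights, so the dent stays in $|x_2|\le2K/\beta$. At a cost $O(\beta^{-10})$ we may also require that the two columns have no second 3-ring in $W$, and that $V$ does not touch $W$.

Define an *outer process* with the same clocks, whose floor is $h(0)$ on $W'$ and $-\infty$ elsewhere. By Lemma 2 it penetrates $W'$ by at most $\rho$, so it never meets the inner process.

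The true process is the superposition of these two. Near the dent a discrepancy would need a 3-ring or a 4-ring that we have excluded. Elsewhere, the first discrepancy would be the first move of an original atom in $W'$. By the claim, its site would be joined through new sites to an exceptional edge site in $W$. The only such site is the origin of the dent, whose component consists of the sites opened by the inner process. This is a contradiction.

On average at least $cK/\beta^{11}$ atoms thus desorb from $W$. Each step carries at least $M/K$ disjoint translates of $W$. Hence $\ell\theta(t_0)\ge c\beta^{-11}$. ∎

### 4.3 Hindered step flow (regime III)

We now drop assumption (3). Put $J_0=\varepsilon q^2$, which is $\nu_0e^{-\beta E_{III}}$ in physical units. This is the classical equilibrium exchange rate with the vapour [4]. Let $Z<\infty$ be the sum of $\pi$ over all surfaces modulo vertical shifts.

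**Theorem 3.** *For all parameters and every initial surface,*

$$\theta(t)\ln\frac{\theta(t)}{J_0t}\le\frac1N\ln\frac{Z}{\pi(h(0))}.$$

*In particular $\limsup_{t\to\infty}\theta(t)/t\le J_0$. If $\gcd(mM,m'L,N)=1$ and $\varepsilon\to0$ with everything else fixed, then $\theta(u/J_0)\to u$ for every $u>0$.*

The arithmetic condition holds, for example, for slightly misoriented steps with $m'=1$ and $mM$ coprime to $L$.

*Proof.* We use path reversal, as in fluctuation theorems [16]. Consider a second process, started from $\pi/Z$. It has the same hops, no desorption, and deposition at rate $f$ per site.

Take a path of the original process with $k$ desorptions. By (2), the weight of its reversal in the second process, divided by its own weight, is

$$R=\frac{\pi(h(0))}{Z}\Big(\frac f{J_0}\Big)^k\exp\Big(\int_0^t\sum_x\varepsilon q^{n_x}\,dt'-Nft\Big).$$

We have $\langle R\rangle\le1$, hence $\langle\ln R\rangle\le0$. Both $k$ and the integral have mean $N\theta(t)$. Choosing $f=\theta(t)/t$ gives the inequality.

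Hops conserve $\kappa=\sum_xh_x$ modulo $N$ and connect all surfaces with the same $\kappa$. Their stationary law on this class is $\pi/Z_\kappa$. Lattice translations preserve $\pi$ and shift $\kappa$ by $mM$ or $m'L$. So all $Z_\kappa$ are equal. By (2), the mean total desorption rate in a class is $NJ_0Z_{\kappa-1}/Z_\kappa=NJ_0$.

As $\varepsilon\to0$, the ergodic theorem shows that the waiting time for a desorption becomes exponential with this rate. The surface just after the desorption converges in law to $\pi/Z_{\kappa-1}$. By iteration, the desorptions converge to a Poisson process on the time scale $1/J_0$. Their rate never exceeds $N\varepsilon$, so the means converge too. ∎

## 5 Comparison with simulations and earlier theory

### 5.1 Layer-by-layer sublimation

The table lists the five parameter sets of [1] that satisfy the energy condition in (3). The oscillation periods $\tau_p$ are those reported there for 600 K and $\nu_0=10^{12}\,\mathrm{s}^{-1}$. Energies are in eV.

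| $E_B$ | $E_D$ | $E_N$ | $E_S$ | $\tau_p$/s | $kT\ln(\nu_0\tau_p)$ | $E_I$ from (1) |
|---|---|---|---|---|---|---|
| 0.90 | 1.10 | 0.25 | 0.1 | 232 | 1.71 | 1.75 |
| 0.50 | 0.70 | 0.35 | 0.1 | 28 | 1.60 | 1.65 |
| 0.75 | 0.80 | 0.30 | 0.1 | 89 | 1.66 | 1.70 |
| 0.42 | 0.42 | 0.42 | 0.1 | 122 | 1.68 | 1.68 |
| 1.15 | 1.30 | 0.20 | 0.1 | 1290 | 1.80 | 1.85 |

The differences are at most about $kT=0.052$ eV. For the first set, the Arrhenius slope measured in [1] is 1.73 eV. Formula (1) also covers $E_D<E_B+E_S$, a region that [1] had to exclude from its analysis.

Inserting the vacancy creation rate and the step velocity into the usual nucleation and growth formula [9,10] would give

$$E_B+3E_N+\tfrac13\min(E_S,E_D-E_B).$$

Theorem 1 shows that this is too small whenever the minimum is positive. Almost every atom that detaches inside a small hole is recaptured, so the barrier enters with its full weight.

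### 5.2 Free step flow

With equilibrium at the steps, BCF theory gives the energy $\frac12(E_B+E_D)+2E_N$. By Theorem 2 it overestimates the velocity in the range (3) by the exponentially large factor $K\sqrt\varepsilon$, up to powers of $\beta$. The true exponent is that of one-dimensional nucleation [7]. The return of detached atoms, which that estimate omits, costs only powers of $\beta$.

For the first parameter set, (1) gives 1.525 eV, against 1.60 eV in [1]. Close agreement is not expected here. At 600 K the diffusion length (7), kink distance (11) and terrace width (16) are not well separated.

### 5.3 Crossover length

In [1] the crossover length is the step velocity times the period. If we use the velocity and time of Theorems 2 and 1, its exponent is

$$E_I-E_{II}=\tfrac12E_N+\min(E_S,E_D-E_B).\tag{7}$$

For $E_S<E_D-E_B$, both $E_B$ and $E_D$ cancel. This accounts for the near cancellation seen in [1], where the fitted coefficient of $E_N$ was 0.45. The estimate of [5] depends exponentially on $E_D-E_B$ alone. It treats steps as continuous sources, which fails when kinks are farther apart than the diffusion length.

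## 6 Derivation of microscopic energies

Suppose, for illustration, that CdTe(001) lies in the range (3), and identify its two measured energies with $E_I$ and $E_{II}$. Then (1) and (7) give

$$E_B=1.55\ \mathrm{eV}-\tfrac52E_N,\qquad \min(E_S,E_D-E_B)=0.35\ \mathrm{eV}-\tfrac12E_N .$$

Together with $E_B>0$, this confines $E_N$ to the interval from 0.23 eV to 0.62 eV. A measurement in regime III would then determine $E_D$ in terms of $E_N$.

## 7 Conclusion

We have derived the energies (1) from the microscopic rates, without a continuum or mean field approximation. They identify the limiting process in each regime. These are the escape of atoms from small holes, the creation and motion of kinks, and desorption from an equilibrated surface.

Two questions remain open. In regime I we have determined the onset time and bounded the oscillation period from below, but we have not proved a matching upper bound for the period. In regime II the speed limit holds over the whole terrace crossing time $\ell t_0$, but we have proved that it is attained only on the time scale $t_0$ of one atomic row. Both extensions require control of the small vacancies that a moving step might enclose.
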